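# Fair Allocation of Perishable Resources: Competing With Hindsight on Every Instance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study online fair allocation of perishable goods in the model of Banerjee, Hssaine and Sinclair. Their bound on waste depends on a pessimistic estimate of spoilage, which can be linear in the horizon $T$ even when almost no waste is necessary. We replace this estimate by the true optimum of the instance. Suppose that, with high probability, a clairvoyant who uses the same issuing order can achieve envy $L$ and waste $W$. We give an online algorithm with envy $2L+\varepsilon$ and waste $W+O(\min\{\sqrt T,1/\varepsilon\})$, for an arbitrary perishing process. The factor two cannot be improved at the same confidence level, and we determine the order of the worst-case excess waste as a function of both envy budgets. For independent perishing times, we reduce the factor to nearly one against a clairvoyant held to a higher confidence level. We also compute a fixed issuing order that competes with all adaptive ones.

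## 1. Introduction

A food bank that receives fresh produce must ration it among visitors who have not yet arrived, without knowing when each item will spoil. Generous portions may leave late visitors with nothing, while cautious portions let food go bad.

Without spoilage, this tension is well understood. Over $T$ rounds, an envy budget $L_T$ allows waste of order $\min\{\sqrt T,1/L_T\}$ and no less, up to logarithmic factors (Sinclair et al. 2023). Banerjee, Hssaine and Sinclair (2024), henceforth BHS, introduced random perishing times into this model. Their main theorem adds a term $T\mathcal L^{\mathsf{perish}}$ to the waste, where $\mathcal L^{\mathsf{perish}}$ is computed from a deliberately slow consumption process. They show that this term is necessary on one instance. On others it is far from the truth: it can be $T-1$ when an envy-free allocation wastes a single unit. This leads to the following questions.

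> *Can an online algorithm match the best envy-efficiency trade-off of the instance it actually faces? How much extra envy and waste does the lack of foresight cost?*

### 1.1 Our Contributions

Let $\mathrm{OPT}_\delta(L)$ be the least waste that can be guaranteed with probability $1-\delta$, subject to envy at most $L$, by a clairvoyant who knows all arrivals and perishing times. The clairvoyant issues units in the same order as the algorithm. Write $\ell=\log(4/\delta)$.

Our main result (Theorem 2) holds for all $L,L_T\ge0$. It gives an online algorithm that, with probability $1-2\delta$, has envy at most $L_T$ and waste at most

$$
\mathrm{OPT}_\delta(L)+O\left(\frac{T(2L-L_T)_+^2}{L}+\min\left\{\sqrt{T\ell},\ \Big(\frac{T\ell^2}{L}\Big)^{1/3},\ \frac{\ell}{(L_T-2L)_+}\right\}\right). \tag{1}
$$

The perishing times may depend arbitrarily on each other and on the arrivals. The case $L=0$ already implies the theorem of BHS (Corollary 3). Taking $L>0$ shows that envy can push waste polynomially below $T\mathcal L^{\mathsf{perish}}$ (Example 2).

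The error term in (1) is optimal up to a constant factor, including its dependence on $\delta$ (Theorem 1). Its first part is necessary even with deterministic demand and independent perishing times, and there we also find the exact leading constant, $1/4$.

The proof rests on one observation: moving consumption earlier never causes a stockout. An algorithm that front-loads enough can therefore treat the goods as non-perishable and simply work with a smaller budget. It needs only one number from the perishing distribution.

For independent perishing times we prove two further results.

- Envy $(1+5/k)L$ suffices to compete with $\mathrm{OPT}_{\delta^k}(L)$ (Theorem 3).
- One linear program yields a fixed issuing order that is nearly as good as any adaptive order, provided a constant fraction of the stock is expected to last to the horizon (Theorem 4). BHS left open both the design of near-optimal orders and the treatment of adaptive ones.

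**Paper organization.** Section 2 sets up the model. Section 3 characterizes feasibility and gives the lower bounds. Section 4 contains the algorithm, its analysis and the results for independent perishing.

### 1.2 Related Work

**Fair allocation without perishing.** Lien et al. (2014) and Manshadi et al. (2023) study sequential rationing with max-min objectives. Our metrics, and the method of moving between guardrails while protecting a reserve, are due to Sinclair et al. (2023). Onyeze et al. (2025) analyze two-level policies when stock is replenished.

**Perishable resources.** BHS is the closest work, and we know of no later improvement of its guarantee. The idea of a reduced effective budget appears there, computed from a forecast of spoilage. Here the reduction is set by the hindsight optimum, and no forecast is used. Lemma 1 uses a last-crossing argument of the kind familiar from queueing theory. The linear program in Theorem 4 adapts the relaxation that Cygan et al. (2013) used for serving impatient customers; see also Segev (2022).

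## 2. Preliminaries

### 2.1 Basic Setup

**Demand.** There are $B$ divisible units and $T\ge2$ rounds. In round $t$, $N_t\in[1,M]$ individuals arrive. The $N_t$ are independent, with known means $\lambda_t$. After seeing $N_t$, the decision-maker gives $X_t\ge0$ to each individual and so hands out $d_t=N_tX_t$.

**Perishing.** Unit $b$ can be used in round $t$ if and only if $t\le T_b$. Live units are issued in a fixed order $\sigma$, the *allocation schedule*, and we number the units in this order. An allocation is *feasible* if $d_t$ never exceeds the live stock. We count a stockout of our algorithm as a failure.

We say that *perishing is independent* if all the $T_b$ and $N_t$ are mutually independent. BHS assume this throughout. We assume it only where stated.

**Notation.** We write $N_{\le r}=\sum_{t\le r}N_t$ and $N_{>r}=\sum_{t>r}N_t$, and likewise for other sequences. Let $N=N_{\le T}$, $\lambda=\lambda_{\le T}$, $\beta=B/T$, and $\ell=\log(4/\delta)$ for $\delta\in(0,1)$. The letter $C$ denotes constants that depend only on upper bounds for $M$ and $\beta$. We read $(2L-L_T)_+^2/L$ as $0$ when $L=0$.

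### 2.2 Fairness, Efficiency and the Benchmark

Hindsight envy, counterfactual envy and inefficiency (waste) are

$$
\mathrm{Envy}=\max_tX_t-\min_tX_t,\qquad \Delta_{EF}=\max_t|X_t-B/N|,\qquad \Delta_{\mathit{eff}}=B-d_{\le T}.
$$

BHS allow types with utility weights $w_\theta$. If all individuals in a round are treated alike, as in their algorithm and ours, both envy metrics are simply multiplied by $w_{\max}$. We therefore set $w_{\max}=1$. A benchmark that treats types differently can be averaged within each round, which multiplies its envy bounds by at most $w_{\max}/w_{\min}$.

**Definition 1.** Let $L\ge0$, $D\in[0,\infty]$ and $W\in[0,B]$. The *target* $(L,D,W)$ is *attained* on a sample path if some feasible allocation on that path has $\mathrm{Envy}\le L$, $\Delta_{EF}\le D$ and $\Delta_{\mathit{eff}}\le W$. We write $(L,W)$ when $D=\infty$.

Thus $\mathrm{OPT}_\delta(L)$ is the least $W$ such that $(L,W)$ is attained with probability at least $1-\delta$. No algorithm using $\sigma$ can guarantee less.

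We now recall the result to be improved. BHS use confidence bounds $\underline N_{\le t}\le N_{\le t}$ and $N\le\overline N$, which hold simultaneously with probability at least $1-\delta$. For a rate $X$, they set $\tau_b(X)=\inf\{t:\underline N_{\le t}X\ge b\}$ and count the units with $T_b<\min\{T,\tau_b(X)\}$. Their bound $\overline\Delta(X)$ is at least the mean of this count, and the count exceeds it with probability at most $\delta/(3\log T)\le\delta/2$. Their baseline $X^{\mathsf{slow}}$ is the largest $X$ with $\overline NX+\overline\Delta(X)\le B$, and

$$\mathcal L^{\mathsf{perish}}=B/\overline N-X^{\mathsf{slow}}.$$

**Theorem A (BHS, Theorem 4).** *Suppose that perishing is independent and $L_T=o(1)$. With probability at least $1-2\delta$, and up to polylogarithmic factors, the Perishing-Guardrail algorithm has $\mathrm{Envy}\lesssim L_T$,*

$$
\Delta_{EF}\lesssim\max\{L_T,\mathcal L^{\mathsf{perish}}+T^{-1/2}\},\qquad
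\Delta_{\mathit{eff}}\lesssim\min\{\sqrt T,L_T^{-1}\}+T\mathcal L^{\mathsf{perish}}.
$$

Their statement has a further term $\sqrt{T\mathcal L^{\mathsf{perish}}/L_T}$, which we have absorbed by the AM–GM inequality.

## 3. Limits Imposed by Perishability

### 3.1 Which Allocations Are Feasible

Fix a sample path, and identify unit $b$ with the interval $(b-1,b]$. Let $A_t(z,z')$ be the length of the part of $(z,z']$ that belongs to units with $T_b\ge t$.

**Definition 2.** A *supply plan* is a sequence $y_t=A_t(z_{t-1},z_t)$, where $0=z_0\le z_1\le\dots\le z_T\le B$.

An allocation $d$ moves a pointer along $[0,B]$. The pointer starts at $v_0=0$, and $v_t$ is the least $v\ge v_{t-1}$ with $A_t(v_{t-1},v)=d_t$. The live stock at the start of round $t$ is $A_t(v_{t-1},B)$. In particular, every feasible allocation is a supply plan.

**Lemma 1 (Front-loading is safe).** *If $y$ is a supply plan and $d_{>r}\le y_{>r}$ for all $0\le r<T$, then $d$ is feasible.*

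*Proof.* Suppose that $d$ first exceeds the stock in round $s$. Set $v_s=B$, so that $A_s(v_{s-1},v_s)<d_s$. Let $r$ be the last index in $\{0,\dots,s-1\}$ with $v_r\le z_r$. Then $z_t\le v_{\min\{t,s\}}$ for every $t>r$.

Consider a point of $(z_{t-1},z_t]$, with $t>r$, that is alive in round $t$. It lies in $(v_r,v_{\min\{t,s\}}]$. Hence it lies in $(v_{t'-1},v_{t'}]$ for some $r<t'\le\min\{t,s\}$, and it is alive in round $t'$. Therefore

$$y_{>r}\le\sum_{t'=r+1}^sA_{t'}(v_{t'-1},v_{t'})<\sum_{t'=r+1}^sd_{t'}\le d_{>r},$$

which is a contradiction. ∎

Next we show that a fair and efficient allocation must have large tail sums. Define

$$h(x)=\max_{0\le u\le1}\,(ux-Lu^2).$$

This function is nonnegative, nondecreasing and 1-Lipschitz. It satisfies $h(x)\le x_+$, and $h(x)\le x_+^2/(4L)$ when $L>0$.

**Lemma 2.** *Suppose that an allocation $d$ has $\mathrm{Envy}\le L$ and $d_{\le T}\ge V$. Then, for all $x\in\mathbb R$ and $0\le r\le T$,*

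$$d_{>r}\ge(V/N-L)N_{>r}\qquad\text{and}\qquad d_{>r}\ge V-Nh(V/N+L-x)-xN_{\le r}.$$

*Proof.* Let $u=N_{\le r}/N$. For $r<T$, let $m=d_{>r}/N_{>r}$. Every $X_t$ is at most $m+L$, so $V\le Nm+LNu$. Hence $d_{>r}\ge N(1-u)(V/N-Lu)$, and this also holds for $r=T$. The first claim follows because $u\le1$. For the second,

$$d_{>r}+xNu\ge V-N\big[u(V/N+L-x)-Lu^2\big].\qquad∎$$

### 3.2 Unavoidable Loss Relative to Hindsight

Define

$$\varepsilon_*=\max\big\{\sqrt{\ell/T},\ (L\ell/T)^{1/3},\ L_T-2L\big\},$$

so that the minimum in (1) equals $\ell/\varepsilon_*$. The following bounds apply to randomized online algorithms that know the instance and observe perishing as it occurs.

**Theorem 1.** *Let $0\le L\le1/4$ and $L_T\ge0$.*

*(a) Suppose that $L_T<2L$. There is an instance with $N_t\equiv1$, $B\le6T$ and independent perishing, and a target $(L,W)$ attained with probability at least $1-\delta$, with the following property. Every online algorithm has, with probability at least $(\delta/2)^{2/3}$,*

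$$\mathrm{Envy}>L_T\qquad\text{or}\qquad\Delta_{\mathit{eff}}\ge W+\frac{T(2L-L_T)^2}{4L}-5.$$

*(b) There is an absolute constant $c>0$ such that the following holds whenever $\delta,\varepsilon_*\le c$. On some instance with $B=T$ and $N_t\in\{1,2\}$, the target $(L,0)$ is attained with probability at least $1-\delta$, but no online algorithm has $\mathrm{Envy}\le L_T$ and $\Delta_{\mathit{eff}}\le c\ell/\varepsilon_*$ with probability at least $1-2\delta$.*

Since $(\delta/2)^{2/3}>2\delta$ for $\delta<1/32$, the two parts together match (1). In part (b), proved in Appendix A, a batch of units may spoil together, independently of demand.

*Proof of (a).* The instance hides until the last round which of two allocations is feasible.

Let $q=(\delta/2)^{1/3}$ and $\phi^*=(2L-L_T)/(2L)$. Choose $k\in\{1,\dots,T-1\}$ with $|k-\phi^*T|\le1$. Put $\phi=k/T$, $x=1+L-L/T$ and $W=B-Tx$. The units are, in order:

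1. $2k$ units with $T_b=k$;
2. $n=\lceil(T-k)(x-L\phi)\rceil$ units with $T_b=T-1$;
3. two units $g_1,g_2$;
4. $2T$ units with $T_b=T-1$;
5. one unit $g_3$.

The units $g_1,g_2,g_3$ independently have $T_b=T-1$ with probabilities $q,q,q^2$ respectively. Otherwise they have $T_b=T$.

If $g_3$ lasts, allocate $1+L$ in each round before $T$, and $1$ in round $T$. Groups 4 and 5 give a supply plan that covers this allocation. If $g_1$ and $g_2$ both last, allocate $x+L(1-\phi)$ in the first $k$ rounds and $x-L\phi$ afterwards. Groups 1–3 cover this allocation. By Lemma 1, each allocation is feasible in its case, and each attains $(L,W)$. The probability that neither case occurs is at most $2q^3=\delta$.

An online algorithm's first $T-1$ decisions are independent of the fates of $g_1,g_2,g_3$. Condition on these decisions.

*Case 1: $g_2$ is used up before round $T$.* With probability $q^2$, $g_3$ perishes and $X_T=0$. Then $\mathrm{Envy}\le L_T$ forces $d_{\le T}\le T/2$. So $\Delta_{\mathit{eff}}-W\ge T/2\ge TL$, which exceeds the claimed amount.

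*Case 2: some $X_t$ with $t<T$ exceeds $1+L_T$.* With probability $q^2$, both $g_1$ and $g_2$ perish. Then $X_T\le1$ and $\mathrm{Envy}>L_T$.

*Case 3: neither of the above.* Group 4 is never used, so $d_{\le T}\le k(1+L_T)+n+3$. Hence

$$
\begin{aligned}
\Delta_{\mathit{eff}}-W&\ge k\big(x+L(1-\phi)-1-L_T\big)-4\\
&=\frac{T(2L-L_T)^2}{4L}-TL(\phi-\phi^*)^2-L\phi-4\ \ge\ \frac{T(2L-L_T)^2}{4L}-5.\qquad∎
\end{aligned}
$$

## 4. Matching the Limits Via Front-Loaded Guardrails

### 4.1 Algorithm Description

The algorithm keeps a *virtual budget*, which is charged for what is handed out but never for spoilage. It uses three guardrails $\underline X\le\widehat X\le\overline X$. It begins at $\overline X$ and stays there while the virtual budget covers a reserve for future arrivals. After it first leaves $\overline X$, it stays between $\underline X$ and $\widehat X$. This one-way switch is what allows Lemma 1 to certify feasibility.

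For a slack parameter $\gamma\ge0$, put $\hat\gamma=\max\{\gamma,\sqrt{\ell/T}\}$ and

$$
\mathrm{Conf}_t=\frac{\beta M^2\ell}{4\hat\gamma}+\frac{\hat\gamma(T-t)}{2\beta},\qquad
K(\gamma)=\Big(1+\frac{\beta^2M^2}{2}\Big)\frac{\ell}{\hat\gamma}.
$$

Note that $\ell/\hat\gamma=\min\{\sqrt{T\ell},\ell/\gamma\}$.

> **Algorithm 1: Front-Loaded-Guardrail**
>
> *Input:* guardrails with $0\le\widehat X\le\min\{\beta,\overline X\}$, slack $\gamma\ge0$, and virtual budget $G\in\mathbb R$.
>
> Set $\underline X=(\widehat X-\gamma)_+$, $G_1=G$ and $U_1=\overline X$. For $t=1,\dots,T$:
>
> 1. Observe $N_t$ and compute $Q_t=\big(G_t-\underline X(\lambda_{>t}+\mathrm{Conf}_t)\big)/N_t$.
> 2. Give each individual the amount $X_t\in[\underline X,U_t]$ that is closest to $Q_t$.
> 3. Set $G_{t+1}=G_t-N_tX_t$.
> 4. Set $U_{t+1}=\overline X$ if $X_1=\dots=X_t=\overline X$, and $U_{t+1}=\widehat X$ otherwise.

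To pursue a target $(L,D,W)$ with envy budget $L_T$, let

$$N^+=\min\{MT,\ \lambda+M\sqrt{T\ell/2}\},\qquad \xi=\beta M\sqrt{2\ell/T}.$$

Choose $\gamma\in[0,L_T]$ and set

$$
\begin{aligned}
\widehat X&=\max\Big\{0,\ \frac{B-W}{N^+}-L,\ \frac B{N^+}-D\Big\},\\
\overline X&=\min\Big\{\widehat X+L_T-\gamma,\ \frac B{N^+}+\xi+D\Big\},\\
G&=B-W-N^+h(2L-L_T+\gamma+\xi).
\end{aligned}\tag{2}
$$

These are valid inputs because $\widehat X\le B/N^+\le\beta$ and $\gamma\le L_T$.

### 4.2 Performance Guarantee

**Theorem 2.** *Fix any perishing process, schedule and target $(L,D,W)$, and let $0\le\gamma\le L_T$. There is an event $\mathcal E$, determined by the arrivals, with $\mathbb P(\mathcal E)\ge1-\delta$ and the following property. On every sample path in $\mathcal E$ on which the target is attained, Algorithm 1 with inputs (2) is feasible and satisfies*

$$
\mathrm{Envy}\le L_T,\qquad\Delta_{EF}\le D+\gamma+\xi,\qquad
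\Delta_{\mathit{eff}}\le W+N^+h(2L-L_T+\gamma+\xi)+K(\gamma).\tag{3}
$$

*In particular, the choice $\gamma=\min\{L_T,\varepsilon_*/2\}$ gives*

$$\Delta_{\mathit{eff}}\le W+C\Big(\frac{T(2L-L_T)_+^2}{L}+\frac{\ell}{\varepsilon_*}\Big),\tag{4}$$

*and the choice $\gamma=0$ gives*

$$\Delta_{\mathit{eff}}\le W+\frac{N^+(2L-L_T)_+^2}{4L}+C\sqrt{T\ell}.\tag{5}$$

Taking $W=\mathrm{OPT}_\delta(L)$ in (4) gives (1). The instance of Theorem 1(a) has $N^+=T$, so the constant $1/4$ in (5) is exact. Taking $L=L_T/3$ gives the simplest form of the result.

**Corollary 1 (Hindsight envy).** *For every instance and every $L_T\ge0$, the algorithm achieves, with probability at least $1-2\delta$,*

$$\mathrm{Envy}\le L_T,\qquad\Delta_{\mathit{eff}}\le\mathrm{OPT}_\delta(L_T/3)+C\min\{\sqrt{T\ell},\ell/L_T\}.$$

For counterfactual envy no constant factor is lost. Since $\Delta_{EF}\le D$ implies $\mathrm{Envy}\le2D$, we may take $L=2D$ and $L_T=4D+\gamma+\xi$ in (3).

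**Corollary 2 (Counterfactual envy).** *Suppose that a clairvoyant achieves $\Delta_{EF}\le D<\infty$ and $\Delta_{\mathit{eff}}\le W$ with probability at least $1-\delta$. For every $\gamma\ge0$, the algorithm achieves $\Delta_{EF}\le D+\gamma+\xi$ and $\Delta_{\mathit{eff}}\le W+K(\gamma)$ with probability at least $1-2\delta$.*

The next corollary, proved in Appendix B.2, contains Theorem A. Its additive term has no factor of $\log T$.

**Corollary 3 (The BHS bound).** *If perishing is independent, the algorithm achieves, with probability at least $1-2\delta$, $\mathrm{Envy}\le L_T$,*

$$
\Delta_{EF}\le\frac{\overline N}{T}\mathcal L^{\mathsf{perish}}+L_T+C\sqrt{\ell/T},\qquad
\Delta_{\mathit{eff}}\le\overline N\mathcal L^{\mathsf{perish}}+C\min\{\sqrt{T\ell},\ell/L_T\}.
$$

The improvement over Theorem A can be polynomial, for two separate reasons. Both examples below have $N_t\equiv1$, so that $\overline N=T$ and $\tau_b(X)\ge b/X$.

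**Example 1 (Spoilage is overestimated).** Let $B=T+1$, $T_1=1$, and $T_b=b-1$ for $b\ge2$. The allocation $X_t\equiv1$ is feasible and wastes one unit. Corollary 1 therefore gives waste at most $1+C\min\{\sqrt{T\ell},\ell/L_T\}$.

However, for $X\le1+1/T$, every unit $2\le b\le T$ has $T_b<\min\{T,\tau_b(X)\}$. Hence $X^{\mathsf{slow}}\le2/T$ and $T\mathcal L^{\mathsf{perish}}\ge T-1$. Perishing-Guardrail never allocates more than $X^{\mathsf{slow}}+L_T$, so it wastes at least $(1-L_T)T-1$ units.

**Example 2 (Envy can prevent spoilage).** Let $B=T$ be even. The first $T/2+s$ units have $T_b=T/2$, and the rest never perish. For $X\le1$ we have $\overline\Delta(X)\ge T/2+s-XT/2$, which gives $T\mathcal L^{\mathsf{perish}}\ge2s$.

Allocating $1+2s/T$ in the first half and $1-2s/T$ in the second wastes nothing. With $L_T=12s/T$, Corollary 1 thus gives waste at most $C\ell T/s$. For $s\approx T^{0.9}$ this is $O(\ell T^{0.1})$, whereas the bound in Theorem A is of order at least $T^{0.9}$ for every $L_T$.

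**Remark 1 (Finding $W$).** Sample access to the instance suffices. Simulate the algorithm for each $W\in\{0,\dots,B\}$ on $O(\delta^{-1}\log(2B/\delta))$ sample paths. Select the least $W$ for which feasibility or (3) fails on at most a fraction $3\delta$ of the paths. By Chernoff bounds, with probability at least $1-\delta$ the selected value is at most $\mathrm{OPT}_\delta(L)+1$ and has failure probability at most $4\delta$.

### 4.3 Analysis

We define the good event, show that the virtual budget is spent almost exactly, and then use Lemma 1 to show that the real stock never runs out.

#### 4.3.1 The good event

Let $S_n$ be the sum of the first $n$ of the variables $N_t-\lambda_t$, taken in any fixed order. By Hoeffding's lemma, $\exp(\pm\nu S_n-\nu^2M^2n/8)$ is a supermartingale for either sign. Ville's inequality with $\nu=8s/M^2$ gives the standard line-crossing bound (see Howard et al. 2020): for all $s,x>0$,

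$$\mathbb P\Big(\exists n:\ |S_n|>\frac{M^2x}{8s}+sn\Big)\le2e^{-x}.\tag{6}$$

Let $\mathcal E$ be the event that

$$|N-\lambda|\le M\sqrt{T\ell/2}\qquad\text{and}\qquad|N_{>t}-\lambda_{>t}|\le\mathrm{Conf}_t\ \text{ for all }0\le t\le T.$$

Hoeffding's inequality and (6), with $s=\hat\gamma/(2\beta)$ and $x=\ell$, give $\mathbb P(\mathcal E)\ge1-\delta$. On $\mathcal E$ we have $0\le N^+-N\le M\sqrt{2T\ell}$. Since $N\ge T$, it follows that

$$0\le V/N-V/N^+\le\xi\qquad\text{for all }V\in[0,B].\tag{7}$$

#### 4.3.2 Spending the virtual budget

**Lemma 3.** *The following hold on $\mathcal E$.*

*(i) If some $X_t>\underline X$, then $d_{\le T}\le G$.*

*(ii) If some $X_t<\overline X$, then $d_{\le T}\ge G-K(\gamma)$.*

*Proof.* (i) Let $t$ be the last round with $X_t>\underline X$. Then $X_t\le Q_t$, so

$$G_{t+1}\ge\underline X(\lambda_{>t}+\mathrm{Conf}_t)\ge\underline XN_{>t}=d_{>t}.$$

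Thus $G_{T+1}\ge0$.

(ii) The first round with $X_t<\overline X$ has $X_t<U_t$. Let $t$ be the last round with $X_t<U_t$. Then $X_t\ge Q_t$, and every later round allocates $\widehat X$. Hence

$$G_{T+1}\le\underline X(\lambda_{>t}+\mathrm{Conf}_t)-\widehat XN_{>t}\le2\underline X\,\mathrm{Conf}_t-(\widehat X-\underline X)N_{>t}.$$

If $\underline X=0$, this is at most $0$. Otherwise $\widehat X-\underline X=\gamma$ and $\underline X\le\beta$. Using $N_{>t}\ge T-t$, we get

$$G_{T+1}\le\frac{\beta^2M^2\ell}{2\hat\gamma}+(\hat\gamma-\gamma)T\le K(\gamma).$$

The last step holds because either $\hat\gamma=\gamma$ or $\hat\gamma T=\ell/\hat\gamma$. ∎

#### 4.3.3 Feasibility

**Proposition 1.** *Consider any valid inputs to Algorithm 1 and any sample path in $\mathcal E$. Suppose that some supply plan $y$ satisfies*

$$y_{>r}\ge\max\{\widehat XN_{>r},\ G-\overline XN_{\le r}\}\qquad\text{for all }0\le r\le T.\tag{8}$$

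*Then the algorithm is feasible, every $X_t$ lies in $[\widehat X-\gamma,\overline X]$, and $\Delta_{\mathit{eff}}\le B-G+K(\gamma)$.*

*Proof.* The range of $X_t$ is immediate. Fix $r<T$. If $X_t\le\widehat X$ for all $t>r$, then $d_{>r}\le\widehat XN_{>r}\le y_{>r}$.

Otherwise $X_t>\widehat X$ for some $t>r$. By Step 4, this forces $X_1=\dots=X_r=\overline X$. Lemma 3(i) then gives

$$d_{>r}\le G-\overline XN_{\le r}\le y_{>r}.$$

In both cases $d_{>r}\le y_{>r}$, so Lemma 1 gives feasibility.

If some $X_t<\overline X$, the bound on waste is Lemma 3(ii). Otherwise $d_{\le T}=\overline XN$, which is at least $G$ by (8) with $r=T$. ∎

#### 4.3.4 Completing the proof

*Proof of Theorem 2.* Take a path in $\mathcal E$ on which the target is attained, and let $y_t=N_tX_t'$ be a feasible allocation that attains it. Then $y$ is a supply plan with total at least $V=B-W$. We verify (8).

We have $y_{>r}\ge(V/N^+-L)N_{>r}$ by Lemma 2 and (7). Also $X_t'\ge\max\{0,B/N^+-D\}$ for every $t$. Together these give $y_{>r}\ge\widehat XN_{>r}$.

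For the second bound in (8), suppose first that $\overline X=\widehat X+L_T-\gamma$. By (7) and $\widehat X\ge V/N^+-L$,

$$V/N+L-\overline X\le2L-L_T+\gamma+\xi.$$

Lemma 2 with $x=\overline X$ now gives $y_{>r}\ge G-\overline XN_{\le r}$. Suppose instead that $\overline X=B/N^++\xi+D$. Then $X_t'\le\overline X$ for all $t$ by (7), so $y_{>r}\ge V-\overline XN_{\le r}\ge G-\overline XN_{\le r}$.

Proposition 1 gives feasibility and the bound on waste in (3). The interval $[\widehat X-\gamma,\overline X]$ has length at most $L_T$. By (7), all its points are within $D+\gamma+\xi$ of $B/N$. This proves (3).

Bound (5) follows because $h$ is 1-Lipschitz and $N^+\xi+K(0)\le C\sqrt{T\ell}$. Bound (4) follows from the calculation in Appendix B.1. ∎

### 4.4 Special Cases: Independent Perishing

#### 4.4.1 Nearly equal envy

In Theorem 1(a), the clairvoyant gains by choosing between two allocations, each of which fails more often than she does. Under independence this advantage is limited, and a polynomial change in the confidence level removes the factor two.

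**Theorem 3.** *Suppose that perishing is independent, $0<L\le1$, and $k\ge1$ is an integer. For suitable inputs, Algorithm 1 achieves, with probability at least $1-4\delta$,*

$$\mathrm{Envy}\le(1+5/k)L,\qquad\Delta_{\mathit{eff}}\le\mathrm{OPT}_{\delta^k}(L)+Ck^2\ell/L.$$

The proof, in Appendix B.3, gives an explicit list of at most $k$ candidate inputs. Theorem 1(a) shows that, for $k>5$, one cannot replace $\delta^k$ by $\delta$.

#### 4.4.2 Choosing the schedule

An *adaptive policy* chooses in each round how much of each live unit to hand out. It may use all arrivals and perishing observed so far, and it need not follow any fixed order. Let

$$p=\frac1B\sum_b\mathbb P(T_b\ge T)$$

be the expected fraction of units that can last to the horizon. For example, $p$ is bounded away from zero if every unit perishes at rate $O(1/T)$.

**Theorem 4.** *Suppose that perishing is independent, $p>0$, $\delta\le1/T$ and $0\le L\le L_T\le1$. By solving one linear program and rounding it at random, one obtains a schedule $\sigma$ and inputs for Algorithm 1 with the following property. If any adaptive policy has $\mathrm{Envy}\le L$ and $\Delta_{\mathit{eff}}\le W$ with probability at least $1-\delta$, then with probability at least $1-2\delta$ the algorithm has*

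$$
\mathrm{Envy}\le L_T,\qquad
\Delta_{\mathit{eff}}\le W+C\left(\sqrt{W\ell}+\min\Big\{\sqrt{\frac{T\ell}{p}},\ \frac{\ell}{p(L_T-L)}\Big\}\right).
$$

The proof is in Appendix B.4. The procedure does not need to know $W$, and $L_T=L$ is allowed. Some dependence on $p$ is necessary, as the next example shows.

**Example 3.** Let $T$ be even, $N_{T-1}=2$, and $N_t=1$ in all other rounds. There are $T/2-1$ units with $T_b=T-2$. Two further units independently have $T_b=T-1$ with probability $\sqrt\delta$, and $T_b=T$ otherwise.

An adaptive policy can give everyone $1/2$, using half of each of the two last units in round $T-1$. With probability $1-\delta$, it has zero envy and waste $1/2$.

Under any fixed schedule, the later-ranked of these two units perishes before round $T$ with probability $\sqrt\delta$. In that case $X_T\le(1-2X_{T-1})_+$, so someone receives at most $1/3$. Then $\mathrm{Envy}\le L_T$ forces waste at least $(1/6-L_T)(T+1)$.

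## 5. Conclusion

Once consumption is front-loaded, perishability acts as a reduction of the budget. The right reduction is the waste of the hindsight optimum. With slightly more than twice the clairvoyant's envy, an online algorithm pays only the additive cost known from the non-perishable problem.

Two questions remain open. First, Theorem 1(b) uses correlated perishing times, so the additive term may be smaller under independence when $L_T$ is close to $2L$. Second, we have not determined the best dependence on $k$ in Theorem 3 or on $p$ in Theorem 4.

## Appendix A. Proof Omitted From Section 3

*Proof of Theorem 1(b).* Write $\varepsilon=\varepsilon_*$ and $\alpha=10^{-6}$. Choose an even integer $k\in[\alpha\ell/(2\varepsilon^2),\alpha\ell/\varepsilon^2]$. Both $k$ and $k\varepsilon$ are as large as we wish when $c$ is small. The definition of $\varepsilon_*$ gives

$$k\le\alpha T,\qquad Lk/T\le\varepsilon,\qquad L_T\le2L+\varepsilon.$$

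*The instance.* Let $N_t=1$ for $t\le T-k$, and let $N_t$ be uniform on $\{1,2\}$ afterwards. Put

$$Z=N_{>T-k},\qquad n=3k/2+\sqrt k\le2k,\qquad N^\circ=T-k+n,\qquad x=T/N^\circ\in[1/2,1].$$

Define

$$m(r)=r\big(x+L-Lr/N^\circ\big)=T-(N^\circ-r)\big(x-Lr/N^\circ\big).$$

A *breakdown at $r$* destroys the first $\lfloor m(r)\rfloor$ units at the end of round $r$. Independently of demand, there is a breakdown at $k$ with probability $3\delta$, a breakdown at $T-k$ with probability $3\delta$, and otherwise no perishing. These three cases are mutually exclusive.

*The clairvoyant.* If there is no breakdown, the allocation $T/N$ attains $(L,0)$. Suppose that there is a breakdown at $r$ and that $Z\le n$, so $N\le N^\circ$. Allocate $(T-Lr)/N+L$ up to round $r$, and $(T-Lr)/N$ afterwards. This hands out $T$ in total and at least $m(r)$ by round $r$, so it attains $(L,0)$. By Hoeffding's inequality, the target fails with probability at most $6\delta e^{-2}\le\delta$.

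*Online algorithms.* Suppose that an algorithm has $\mathrm{Envy}\le L_T$ and $\Delta_{\mathit{eff}}\le k\varepsilon-1$ with probability at least $1-2\delta$. By fixing its random seed, we may assume that it is deterministic. Let $x_1,\dots,x_{T-k}$ be its allocations as long as it has seen no breakdown.

Each breakdown has probability greater than $2\delta$, so the algorithm succeeds on some path with that breakdown. Hence

$$x_1+\dots+x_r\ge m(r)-k\varepsilon\qquad\text{for }r\in\{k,T-k\}.$$

Taking $r=k$ shows that some $x_t$ is at least $x+L-2\varepsilon$. On a successful path without a breakdown, everyone therefore receives at least $x-L-3\varepsilon$.

Taking $r=T-k$ shows that the stock left for the last $k$ rounds is at most

$$n(x-L+Ln/N^\circ)+k\varepsilon\le n(x-L)+5k\varepsilon.$$

Since $Z\le2k$, success without a breakdown requires $(Z-n)(x-L)\le11k\varepsilon$. As $x-L\ge1/4$, it requires $Z\le n+44k\varepsilon$.

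We use the following bound (Matoušek and Vondrák 2008, Section 7.3). For even $k$ and integers $0\le j\le k/8$,

$$\mathbb P\big(\mathrm{Bin}(k,1/2)\ge k/2+j\big)\ge\tfrac1{15}e^{-16j^2/k}.$$

Take $j=\lfloor\sqrt k+44k\varepsilon\rfloor+1$. For small $c$ we have $j\le k/8$. Also $j^2/k\le8+3872\alpha\ell$, so $16j^2/k\le128+\ell/2$. The algorithm thus fails with probability at least $(1-6\delta)e^{-128}\sqrt\delta/30$. This exceeds $2\delta$ for small $c$, a contradiction.

Finally, $k\varepsilon-1\ge\alpha\ell/(4\varepsilon)\ge c\ell/\varepsilon$ for small $c$. ∎

## Appendix B. Proofs Omitted From Section 4

### B.1 Proof of (4)

Let $s=\sqrt{\ell/T}$, $\gamma=\min\{L_T,\varepsilon_*/2\}$ and $x=2L-L_T+\gamma+\xi$. Since $N^+\le MT$, it suffices to bound $Th(x)+K(\gamma)$. We always have $\xi\le Cs$ and $K(\gamma)\le CTs=C\ell/s$.

*Case 1: $\varepsilon_*=L_T-2L$.* Here $\gamma=\varepsilon_*/2$, so $K(\gamma)\le C\ell/\varepsilon_*$ and $x=\xi-\varepsilon_*/2$. If $\varepsilon_*\ge2\xi$, then $h(x)=0$. Otherwise $Th(x)\le T\xi\le2T\xi^2/\varepsilon_*\le C\ell/\varepsilon_*$.

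*Case 2: $\varepsilon_*=s$.* Here $L\le s$, so $x\le Cs$. Both terms are at most $CTs=C\ell/\varepsilon_*$.

*Case 3: $\varepsilon_*=(Ls^2)^{1/3}$.* Here $s\le\varepsilon_*\le L$ and $T\varepsilon_*^2/L=\ell/\varepsilon_*$. Since $x\le(2L-L_T)_++C\varepsilon_*$,

$$Th(x)\le\frac{T(2L-L_T)_+^2}{2L}+\frac{C\ell}{\varepsilon_*}.$$

If $\gamma=\varepsilon_*/2$, then $K(\gamma)\le C\ell/\varepsilon_*$. Otherwise $L_T<L/2$, and $K(\gamma)\le CTL\le CT(2L-L_T)^2/L$. ∎

### B.2 Proof of Corollary 3

Let $W=\overline N\mathcal L^{\mathsf{perish}}=B-\overline NX^{\mathsf{slow}}$, so that $W\ge\overline\Delta(X^{\mathsf{slow}})$. Write $\tau_b=\tau_b(X^{\mathsf{slow}})$. With probability at least $1-3\delta/2$, the demand bounds of Section 2.2 hold and at most $W$ units have $T_b<\min\{T,\tau_b\}$.

We claim that the constant allocation $x=(B-W)/N\ge X^{\mathsf{slow}}$ is feasible on this event. Suppose that it first exceeds the stock in round $s$, and set $v_s=B$ as in Lemma 1. If $\tau_b<s$, then $v_{\tau_b}\ge xN_{\le\tau_b}\ge b$. The pointer therefore passes every unit $b$ by round $\min\{s,\tau_b\}$. Consequently every unit with $T_b\ge\min\{T,\tau_b\}$ is handed out in full. This gives $B-W<xN_{\le s}\le B-W$, a contradiction.

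So the target $(0,W/T,W)$ is attained with probability at least $1-3\delta/2$. Apply (3) and (4) with $\delta/2$ in place of $\delta$. ∎

### B.3 Proof of Theorem 3

Put $W=\mathrm{OPT}_{\delta^k}(L)$, $V=B-W$, $\varepsilon=L/k$ and $\ell'=\log(4/\delta^k)\le k\ell$.

If $L<\beta M\sqrt{2\ell'/T}$, then (5) with $L_T=L$ bounds the excess waste by $C\sqrt{T\ell'}\le C\ell'/L$, and we are done. So assume that $L\ge\beta M\sqrt{2\ell'/T}$.

By Hoeffding's inequality and (6), there is an event $\mathcal G$ of probability at least $1-\delta^k$ on which

$$|V/N-V/\lambda|\le L/2\qquad\text{and}\qquad(\beta+3)|N_{\le r}-\lambda_{\le r}|\le K'+\varepsilon r\ \text{ for all }r.$$

Here $K'=(\beta+3)^2M^2\ell'/(8\varepsilon)\le Ck^2\ell/L$.

Suppose that $\mathcal G$ holds and $(L,W)$ is attained. By Lemma 1, we may scale the attaining allocation down so that its total is exactly $V$. Its minimum then lies in $[V/N-L,V/N]$, and hence in the deterministic interval

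$$[V/\lambda-3L/2,\ V/\lambda+L/2]\cap[0,\beta].$$

Cover this interval by $k$ intervals $[a_j,a_j+2\varepsilon]$ with $a_j\in[0,\beta]$. Put $c_j=a_j+L+2\varepsilon\le\beta+3$. For some $j$, the whole allocation lies in $[a_j,c_j]$.

Let $\mathcal A_j$ be the event that some supply plan $y$ satisfies

$$y_{>r}\ge\max\{a_jN_{>r},\ V-K'-c_j\lambda_{\le r}-\varepsilon r\}\qquad\text{for all }0\le r\le T.$$

On $\mathcal G$, a feasible allocation in $[a_j,c_j]$ with total $V$ is such a plan. Therefore $\mathbb P(\bigcap_j\mathcal A_j^c)\le2\delta^k$.

Every $\mathcal A_j$ is increasing in each $T_b$ and decreasing in each $N_t$. Harris's (1960) inequality states that events that are monotone in the same directions in independent variables are positively correlated. Hence $\prod_j\mathbb P(\mathcal A_j^c)\le2\delta^k$, and some $j$ has $\mathbb P(\mathcal A_j^c)\le2\delta$.

On $\mathcal A_j\cap\mathcal G$, condition (8) holds with

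$$\widehat X=a_j,\qquad\overline X=c_j+2\varepsilon,\qquad G=V-2K'.$$

Run the algorithm with these inputs and $\gamma=\varepsilon$. Proposition 1 gives $\mathrm{Envy}\le L+5\varepsilon$ and $\Delta_{\mathit{eff}}\le W+2K'+K(\varepsilon)$. The failure probability is at most $2\delta+\delta^k+\delta\le4\delta$. ∎

### B.4 Proof of Theorem 4

Let

$$\varepsilon=\max\Big\{\frac{L_T-L}{3},\ \sqrt{\frac{\ell}{pT}}\Big\},\qquad \pi=\frac{C_1\ell}{\varepsilon pB},$$

where $C_1$ is a large constant fixed below. It suffices to bound the waste by $W+C(\sqrt{W\ell}+\ell/(p\varepsilon))$. If $\varepsilon>1$ or $\pi\ge1$, this bound exceeds $B$ for large $C$, and we allocate nothing. Assume from now on that $\varepsilon\le1$ and $\pi<1$.

**Step 1: The relaxation.** Let $S_b(t)=\mathbb P(T_b\ge t)$. The variables are $a\in[0,\beta]$ and $u_{bt}\ge0$. With $e_t=\sum_bS_b(t)u_{bt}$, maximize $e_{\le T}$ subject to

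$$
\sum_tu_{bt}\le1,\qquad e_{>r}\ge a\lambda_{>r}-\beta M\sqrt{T-r},\qquad e_{\le r}\le(a+L)\lambda_{\le r}+\beta M\sqrt r
$$

for all $b$ and $r$. We claim that the optimal value is at least $B-W-\beta$.

Let $F$ be the event that the adaptive policy succeeds. Let $x_{bt}$ be the amount of unit $b$ that it hands out in round $t$, and let $I_{bt}$ be its live stock of $b$ at the start of that round. Given $T_b\ge t$, its decisions up to round $t$ are independent of $T_b$. Hence, whenever $S_b(t)>0$,

$$\mathbb E[I_{b,t+1}]=\mathbb E[I_{bt}-x_{bt}]\,\frac{S_b(t+1)}{S_b(t)}.$$

Telescoping gives $\sum_t\mathbb E[x_{bt}]/S_b(t)\le1$, where $0/0=0$. So $u_{bt}=\mathbb E[\mathbf 1_Fx_{bt}]/S_b(t)$ satisfies the first constraint, and $e_t=\mathbb E[\mathbf 1_Fd_t]$.

Let $A=\mathbf 1_F\min_tX_t\in[0,\beta]$ and $a=\mathbb E[A]$. Then $AN_t\le\mathbf 1_Fd_t\le(A+L)N_t$. For any set $J$ of rounds, the Cauchy–Schwarz inequality gives

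$$\Big|\mathbb E\Big[A\sum_{t\in J}(N_t-\lambda_t)\Big]\Big|\le\beta M\sqrt{|J|}.$$

The other two constraints follow. Finally, $e_{\le T}\ge(1-\delta)(B-W)\ge B-W-\beta$, since $\delta\le1/T$.

**Step 2: Rounding.** Take an optimal solution $(a,u)$, and treat the units independently.

- With probability $\pi$, unit $b$ is *held* and receives date $T$.
- With probability $(1-\pi)u_{bt}$, it is *ordinary* and receives date $t$.
- Otherwise it receives no date.

Let $\sigma$ sort the units by date, with undated units last. Let $Y_t$ count the ordinary units with date $t$ and $T_b\ge t$. Let $H$ count the held units with $T_b\ge T$. Then $y_t=Y_t+H\mathbf 1\{t=T\}$ is a supply plan for $\sigma$. Moreover, $\mathbb E[Y_t]=(1-\pi)e_t$ and $\mathbb E[H]=C_1\ell/\varepsilon$.

**Step 3: Concentration.** Each of $Y_{>r}$, $Y_{\le r}$, $N_{>r}$, $N_{\le r}$, $B-Y_{\le T}$ and $H$ is a sum of independent variables in $[0,M]$. Also $\log(T/\delta)\le2\ell$. By Bernstein's inequality and a union bound, with probability at least $1-\delta$ every such sum $Z$ satisfies

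$$|Z-\mathbb EZ|\le C\big(\sqrt{\ell\,\mathbb EZ}+\ell\big).\tag{9}$$

In particular, $|Z-\mathbb EZ|\le\varepsilon'\mathbb EZ+C\ell/\varepsilon'$ for every $\varepsilon'\in(0,1]$.

Take $\varepsilon'$ to be a small constant multiple of $\varepsilon$, and put $a'=(1-\pi)a$. Combining the last bound with the constraints of the program and with $\sqrt n\le\varepsilon'n+1/\varepsilon'$ gives, for all $r$,

$$Y_{>r}\ge(a'-\varepsilon)N_{>r}-\frac{C_2\ell}{\varepsilon},\qquad Y_{\le r}\le(a'+L+\varepsilon)N_{\le r}+\frac{C_2\ell}{\varepsilon}.$$

The constant $C_2$ does not depend on $C_1$. We choose $C_1$ large enough that (9) implies $H\ge C_2\ell/\varepsilon$.

Let $W_0=B-(1-\pi)e_{\le T}$, which is at most $W+\beta+\pi B$ by Step 1. Let $W_1=W_0+C(\sqrt{\ell W_0}+\ell)$, with the constant from (9). Then $Y_{\le T}\ge B-W_1$.

**Step 4: The inputs.** Set

$$\widehat X=(a'-\varepsilon)_+,\qquad\overline X=\widehat X+L+2\varepsilon,\qquad G=B-W_1-C_2\ell/\varepsilon.$$

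For $r<T$ we have $y_{>r}=Y_{>r}+H\ge\widehat XN_{>r}$. For all $r\le T$ we have $y_{>r}\ge Y_{\le T}-Y_{\le r}\ge G-\overline XN_{\le r}$. Thus (8) holds. In addition,

$$B-G\le W+C\big(\sqrt{W\ell}+\ell/(p\varepsilon)\big).$$

If $\varepsilon=(L_T-L)/3$, run the algorithm with these inputs and $\gamma=\varepsilon$. Proposition 1 gives $\mathrm{Envy}\le L+3\varepsilon=L_T$ and the required bound on waste.

Otherwise $\varepsilon T=\ell/(p\varepsilon)$. Lower $\overline X$ by $2\varepsilon$ and $G$ by $2\varepsilon MT$, which preserves (8), and take $\gamma=0$. Then $\mathrm{Envy}\le L$, and the additional waste is at most $2\varepsilon MT+K(0)\le C\ell/(p\varepsilon)$.

In both cases the conclusion holds whenever (9) and $\mathcal E$ hold, which has probability at least $1-2\delta$. ∎
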